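\documentclass{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Tb}{\boldsymbol{T}}
\newcommand{\Pb}{\boldsymbol{P}}
\newcommand{\Sb}{\boldsymbol{S}}
\newcommand{\Rb}{\boldsymbol{R}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Ddg}{\mathcal{D}_{dg}}
\newcommand{\um}{{\underline{\mu}}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\wu}{\mathbf{u}}
\newcommand{\cn}[1]{c^{\langle #1\rangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\title{On the Braiding of Categorified Verma Modules: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

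\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Guicardi's theorem that the braiding bimodules of dg-KLRW algebras define a braid group action categorifying the R-matrices on tensor products of Verma and finite-dimensional $U_q(\mathfrak{sl}_2)$-modules. The braid relations, the invertibility and the identification with the R-matrix all come from one lemma, which slides a colored strand past a cube of projectives. The lemma is proved by filtering diagrams by length and comparing the endpoints of the strands. The leftmost weight may be generic or integral.
\end{abstract}

\tableofcontents

\section{Introduction}
Khovanov homology \cite{Kh} suggested that each ingredient of the Reshetikhin--Turaev construction \cite{RT} should have a categorical lift. For finite-dimensional representations, Webster \cite{Web} found diagrammatic lifts. A tensor product becomes the derived category of a KLRW algebra, and an R-matrix becomes the derived tensor product with a bimodule of diagrams in which two colored strands cross.

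Following work on the categorification of Verma modules \cite{NV,LNV}, Dupont and Naisse \cite{DN} introduced dg-KLRW algebras $\Tb^\um$, which allow Verma modules among the tensor factors for $\mathfrak{sl}_2$. The R-matrix of Verma modules is Park's large color R-matrix \cite{Park}, which computes the Gukov--Manolescu series \cite{GM} of positive braid knots. Guicardi \cite{Gui} defined braiding bimodules $\Rb_w$ for $\Tb^\um$. The purpose of this paper is to give a simpler proof of his main theorem.

\begin{thm}[{\cite[Theorem 1.1]{Gui}}]\label{thm:main}
Let $\um=(\mu_1,\dots,\mu_r)$ be a tuple of weights, each a non-negative integer or generic. For $1<i<r$, consider
\[
\Bb_i=\Rb_{s_i}\otimes^L-:\ \Ddg(\Tb^\um)\to\Ddg(\Tb^{s_i\um}),\qquad \Bb_i^{-1}=\RHom(\Rb_{s_i},-).
\]
\begin{enumerate}
\item We have $\Bb_i\Bb_j\cong\Bb_j\Bb_i$ for $|i-j|>1$, and $\Bb_i\Bb_{i+1}\Bb_i\cong\Bb_{i+1}\Bb_i\Bb_{i+1}$.
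\item We have $\Bb_i^{-1}\Bb_i\cong\mathrm{Id}$ and $\Bb_i\Bb_i^{-1}\cong\mathrm{Id}$.
\item The functors $\Bb_i^{\pm1}$ commute with $\mathcal E$ and $\mathcal F$, and they categorify $\check R_i^{\pm1}$, where $\check R_i$ is the R-matrix \eqref{eq:R} acting on the factors $i,i+1$.
\end{enumerate}
\end{thm}

For finite-dimensional representations, Webster \cite[Section 6]{Web} derives the braid relations from filtrations by standard modules. He derives invertibility from the fact that the half twist sends projectives to tilting modules. The argument of \cite{Gui}, written for generic $\mu_1$, adapts Webster's. It constructs a projective resolution of $\Bb_i(\Pb)$ for every projective $\Pb$, builds iterated extensions by standard modules for the bimodules of one and two crossings, proves a Tor-vanishing statement, and compares graded dimensions. For deformed Webster algebras there is also an approach through categorical Howe duality \cite{KLSY}.

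Our proof needs none of these steps. We replace the projectives by other generators, namely cubes $X$ in which $n$ black strands are nested around one of the two colored strands. Sliding the other colored strand across the nest gives a map from a second such cube $X'$ to $\Bb_i(X)$. Lemma \ref{lem:slide} says that this map is a quasi-isomorphism, that the same holds with further colored crossings stacked on top, and that it also holds upside down. These three statements give the R-matrix, the braid relations and invertibility, respectively. To prove them, we look at the strand of the nest that ends furthest to the left. If it is black, both sides are acyclic to leading order. If it is colored, the map is bijective to leading order.

Several ingredients are borrowed. The cubes are the standard modules of \cite{DN,Gui}, with only one block standardized. Webster \cite[Section 6]{Web} already observed that his braiding functor exchanges standard modules with an empty block, and used this to recognize the R-matrix. LePage and Shende \cite{LS} also compute Webster's functors by passing to complexes on which the braiding is simple, although they take the braid relations and invertibility from \cite{Web}. Our proof of the basis theorem follows the method of \cite{KL,DN,Gui}, including the deformation parameter $\delta$ of \cite{DN}; for the exterior variables compare \cite{AEHL}. Our contribution is Lemma \ref{lem:slide}, its proof, and the deduction of the whole theorem from it. No result of \cite{Gui} is used. From \cite{DN} we need only the algebras, the functors $\mathcal E,\mathcal F$, and the description of the Grothendieck group that gives part 3 its meaning.

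\subsection*{Summary}
\begin{itemize}
\item In Section \ref{sec:prelim}, we fix conventions and recall the dg-KLRW algebras.
\item In Section \ref{sec:standard}, we define the cubes, show that they generate, and compute their classes.
\item In Section \ref{sec:braiding}, we give a basis of the braiding bimodules indexed by signed permutations, prove the sliding lemma, and deduce Theorem \ref{thm:main}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{\texorpdfstring{$U_q(\mathfrak{sl}_2)$}{Uq(sl2)} Conventions}
As in \cite{DN,Gui}, we use the coproduct
\[
\Delta(F)=F\otimes K+1\otimes F,\qquad \Delta(E)=E\otimes1+K^{-1}\otimes E,\qquad\Delta(K)=K\otimes K .
\]
A weight $\mu$ is either in $\mathbb N$ or generic. In the second case $q^\mu=x$ is a new variable. Let $V(\mu)$ be the irreducible module with highest weight vector $v_\mu$, so that $KF^jv_\mu=q^{\mu-2j}F^jv_\mu$. For generic $\mu$ it is a Verma module. Put $V(\um)=V(\mu_1)\otimes\dots\otimes V(\mu_r)$.

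Following the normalization of \cite{Gui}, let $\gamma_{\mu\nu}=1$ if $\mu,\nu$ are both generic, and $\gamma_{\mu\nu}=q^{-\mu\nu/2}$ otherwise. We adjoin these monomials to the scalars and to the grading group. The R-matrix $V(\mu)\otimes V(\nu)\to V(\nu)\otimes V(\mu)$ is
\begin{equation}\label{eq:R}
\check R=\mathrm{flip}\circ D\circ\Theta,\qquad
\Theta=\sum_{m\ge0}(-1)^mq^{-m(m-1)/2}\,\frac{(q-q^{-1})^m}{[m]_q!}\,F^m\otimes E^m,
\end{equation}
where $D$ multiplies $F^jv_\mu\otimes F^kv_\nu$ by $\gamma_{\mu\nu}\,q^{j\nu+k\mu-2jk}$. Up to a scalar, $D=q^{-H\otimes H/2}$. On Verma modules, $\check R$ is the map written $\check R^{-1}$ in \cite{Park}, expressed in the present conventions.

The quasi-R-matrix $\Theta$ is invertible and intertwines $\Delta$ with the coproduct obtained by exchanging $K$ and $K^{-1}$ in $\Delta(E)$ and $\Delta(F)$ \cite[Section 4.1]{Lus}. Conjugation by $D$ turns the latter into $\Delta^{op}$. Hence $\check R$ is a module isomorphism. The only other property we need is
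\begin{equation}\label{eq:Rhw}
\check R(F^nv_\mu\otimes v_\nu)=\gamma_{\mu\nu}\,q^{n\nu}\;v_\nu\otimes F^nv_\mu ,
\end{equation}
which holds because $Ev_\nu=0$.

\subsection{Tensor Product Algebras}
Fix a field $\kk$. Diagrams have $r$ colored strands and some black strands. A colored strand $c$ has a weight $\mu_c$. It is red if $\mu_c\in\mathbb N$ and blue if $\mu_c$ is generic. Put $f_c(y)=y^{\mu_c}$ for red $c$, and $f_c(y)=0$ for blue $c$.

The first colored strand stays at the far left and is never crossed, so we omit it from the notation. A horizontal slice is then a \emph{word} $\wa$, which contains each of the other $r-1$ colored letters once, together with $b$ black letters $\bullet$. Its positions are $1,\dots,N$, where $N=b+r-1$. A \emph{diagram} is a vertical stack of the following pieces:
\begin{itemize}
\item a dot $y_p$ on a black strand in position $p$;
\item a crossing $\psi_p$ of the strands in positions $p$ and $p+1$, for $1\le p<N$;
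\item a nail $\psi_0$, which attaches a black strand in position $1$ to the first colored strand.
\end{itemize}
In a product, the left factor is on top. Pieces involving disjoint positions commute.

\begin{defn}[\cite{DN}]\label{def:T}
The \textbf{dg-KLRW algebra} $\Tb^\um$ is spanned by the diagrams whose colored strands appear in the order $\um$ and do not cross one another, modulo the following local relations. Dots slide through nails and through crossings with colored strands, and
\begin{align}
\psi_py_p-y_{p+1}\psi_p&=y_p\psi_p-\psi_py_{p+1}=1\quad\text{on }\bullet\bullet,\label{eq:dot}\\
\psi_p^2&=\begin{cases}0&\text{on }\bullet\bullet,\\ f_c(y)&\text{on }\bullet c\text{ and }c\,\bullet,\end{cases}\label{eq:bigon}\\
\psi_p\psi_{p+1}\psi_p-\psi_{p+1}\psi_p\psi_{p+1}&=\begin{cases}\dfrac{f_c(y_p)-f_c(y_{p+2})}{y_p-y_{p+2}}&\text{on }\bullet c\,\bullet,\\ 0&\text{otherwise,}\end{cases}\label{eq:triple}\\
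\psi_0^2&=0,\qquad\psi_0\psi_1\psi_0\psi_1=-\psi_1\psi_0\psi_1\psi_0.\label{eq:nail}
\end{align}
In \eqref{eq:bigon}, $y$ is the dot on the black strand. A dot has degree $q^2$, a black crossing $q^{-2}$, a crossing of $\bullet$ with $c$ has degree $q^{\mu_c}$, and a nail has degree $hq^{2\mu_1}$, where $h$ is the homological degree. The differential $\mathrm d_\um$ kills dots and crossings. It sends $\psi_0$ to $y_1^{\mu_1}$ if $\mu_1\in\mathbb N$, and to $0$ otherwise.
\end{defn}

Note that \emph{relation \eqref{eq:triple} has no correction term when the middle strand is black}.

Let $1_\wa$ be the identity diagram of $\wa$, and let $\Pb_\wa=\Tb^\um1_\wa$. We check isomorphisms in the homotopy category of the dg derived category $\Ddg(\Tb^\um)$. Our Hom complexes include all grading shifts, and triangulated subcategories are understood to be closed under grading shifts. The $\Pb_\wa$ are compact generators \cite{Kel}: a triangulated subcategory that contains them and is closed under direct sums is the whole category. We write $\mathcal D^f$ for the triangulated subcategory that they generate without infinite sums.

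The functor $\mathcal F$ is derived induction along the map that adds a black strand on the right. The functor $\mathcal E$ is its right adjoint, up to a shift that depends only on $b$ and $\sum_j\mu_j$. All other functors below preserve $b$, so we treat one $b$ at a time.

For a string of letters $\wb$, define an operator $L_\wb$ by reading $\wb$ from left to right, applying $F$ for each $\bullet$ and $-\otimes v_{\mu_c}$ for each colored letter $c$. Put $v_\wa=L_\wa(v_{\mu_1})$. Dupont and Naisse \cite{DN} identify the rational asymptotic Grothendieck group of $\Tb^\um$ with $V(\um)$ in such a way that $[\Pb_\wa]=v_\wa$. These vectors span $V(\um)$. An exact functor $\Phi$ \emph{categorifies} a linear map $\phi$ if it preserves $\mathcal D^f$ and $[\Phi M]=\phi[M]$ for all $M\in\mathcal D^f$.

\section{Standard Modules}\label{sec:standard}
Fix a colored letter $c$ and an integer $n\ge0$. For $J\subseteq\{1,\dots,n\}$, build a string $\wu_J$ as follows. Start from $c$ and add black letters $\bullet_1,\dots,\bullet_n$ in this order, placing $\bullet_k$ at the left end if $k\in J$ and at the right end otherwise. The subscripts serve only to name the strands.

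For $k\in J$, let $\tau_{J,k}$ be the diagram with bottom $\wu_{J\setminus k}$ and top $\wu_J$ in which $\bullet_k$ moves to the left across the $k$ strands $c,\bullet_1,\dots,\bullet_{k-1}$. We use the same symbol after adding vertical strands on either side. For example, when $n=2$,
\[
\tau_{\{2\},2}\;=\;\begin{tikzpicture}[baseline=.35cm,thick,scale=.8]
\draw[purple,line width=2pt] (0,0) node[below,text=black]{$c$} -- (1,1.2);
\draw (1,0) node[below]{$\bullet_1$} -- (2,1.2);
\draw (2,0) node[below]{$\bullet_2$} -- (0,1.2);
\end{tikzpicture}
\]
For $j<k$ in $J$, we have
\[
\tau_{J,k}\,\tau_{J\setminus k,j}=\tau_{J,j}\,\tau_{J\setminus j,k}.
\]
Indeed, one passes from one side to the other by sliding $\bullet_k$ through the crossings made by $\bullet_j$. In each application of \eqref{eq:triple} the middle strand is $\bullet_j$, so there is no correction.

\begin{defn}
Let $\wa\,c\,\wb$ be a word for $\Tb^\um$. Right multiplication by the $\tau_{J,k}$ gives a commutative cube of dg-modules. The \textbf{standard module} $\Sb(\wa\,\cn n\,\wb)$ is its total complex
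\[
\Sb(\wa\,\cn n\,\wb)=\bigoplus_{J\subseteq\{1,\dots,n\}}q^{\sum_{k\in J}(\mu_c-2k+2)}\;\Pb_{\wa\wu_J\wb}\,[\,|J|\,],
\]
with the usual signs.
\end{defn}

This is a finite iterated cone of modules $\Pb$. It is therefore cofibrant, and tensor products with it and Hom complexes out of it need not be derived.

\begin{lem}\label{lem:generate}
Let $c,d$ be neighbors among the colored letters. If $c$ is to the left of $d$, then the modules $\Sb(\wa\,\cn n d\,\wb)$, for all $\wa,\wb,n$, generate $\mathcal D^f$ as a triangulated category. If $d$ is to the left of $c$, the same holds for the modules $\Sb(\wa\,d\,\cn n\,\wb)$.
\end{lem}
\begin{proof}
Exactly one vertex of the cube has $n$ black letters between $c$ and $d$. It is $J=\emptyset$ in the first case and $J=\{1,\dots,n\}$ in the second. All other vertices have fewer. Every $\Pb$ occurs as this distinguished vertex of some cube, so induction on $n$ shows that it lies in the subcategory generated by the cubes.
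\end{proof}

\begin{lem}\label{lem:class}
We have $[\Sb(\wa\,\cn n\,\wb)]=L_\wb(v_\wa\otimes F^nv_{\mu_c})$.
\end{lem}
\begin{proof}
This is clear for $n=0$. Splitting the cube according to whether $n\in J$ gives
\[
[\Sb(\wa\,\cn n\,\wb)]=[\Sb(\wa\,\cn{n-1}\bullet\wb)]-q^{\mu_c-2n+2}\,[\Sb(\wa\bullet\cn{n-1}\,\wb)].
\]
The formula for $\Delta(F)$ gives the matching identity
\[
v_\wa\otimes F^nv_{\mu_c}=F(v_\wa\otimes F^{n-1}v_{\mu_c})-q^{\mu_c-2n+2}\,Fv_\wa\otimes F^{n-1}v_{\mu_c}.\qedhere
\]
\end{proof}

\section{Braiding}\label{sec:braiding}
\begin{defn}[\cite{Web,Gui}]
Let $w\in S_r$ fix $1$. The \textbf{braiding bimodule} $\Rb_w$ is spanned by the diagrams in which two colored strands cross at most once, the colored strands start at the bottom in the order $\um$, and the $j$-th one ends in place $w(j)$ among them. We impose the relations of Definition \ref{def:T}, where the case ``otherwise'' of \eqref{eq:triple} now includes triples with two or three colored strands. A crossing of $c$ and $d$ has degree $\gamma_{\mu_c\mu_d}$ and is killed by $\mathrm d_\um$.
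\end{defn}

This is a dg $\Tb^{w\um}$-$\Tb^\um$-bimodule, and $\Rb_1=\Tb^\um$. We put $\Bb_w=\Rb_w\otimes^L-$, leaving the order of the weights at the bottom implicit. If $\ell(ww')=\ell(w)+\ell(w')$, stacking diagrams gives a bimodule map $\Rb_w\otimes_{\Tb}\Rb_{w'}\to\Rb_{ww'}$.

\subsection{Basis}
We treat the nail as a Coxeter generator of type $B$. Let $B_N$ be the group of signed permutations, generated by the sign change $\rho_0$ of $1$ and the transpositions $\rho_p=(p\ \,p+1)$. We use two standard facts.
\begin{itemize}
\item Any two reduced expressions of an element are related by braid moves. A non-reduced expression can be turned by braid moves into one with two equal adjacent letters \cite[Theorem 3.3.1]{BB}.
\item For $p\ge1$ we have \cite[Proposition 8.1.2]{BB}
\begin{equation}\label{eq:descent}
\ell(g\rho_p)>\ell(g)\iff g(p)<g(p+1).
\end{equation}
\end{itemize}

A dotless diagram $\psi_{p_1}\cdots\psi_{p_m}$ has the signed permutation $g=\rho_{p_1}\cdots\rho_{p_m}$. The strand starting in position $p$ ends in position $|g(p)|$, and $g(p)<0$ exactly when this strand is nailed an odd number of times. The \emph{length} of a diagram is its total number of crossings and nails.

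Fix a bottom word $\wa$ and a top word $\wa'$ for $\Rb_w$, both with $b$ black letters. Call $g\in B_N$ \emph{admissible} if it sends the position of each colored letter in $\wa$ to the position of the same letter in $\wa'$, with positive sign. In a reduced expression, no strand is nailed twice and no two unnailed strands cross twice, since otherwise two letters could be deleted. Hence each reduced expression of an admissible $g$ is a diagram of $1_{\wa'}\Rb_w1_\wa$. Choose one and call it $\psi_g$. Let $y^\alpha$, for $\alpha\in\mathbb N^b$, denote the monomials in the dots.

\begin{prop}\label{prop:basis}
Let $F_m\subseteq1_{\wa'}\Rb_w1_\wa$ be the span of the diagrams of length at most $m$.
\begin{enumerate}
\item A dotless diagram of length $m$ with signed permutation $g$ is congruent to $\pm\psi_g$ modulo $F_{m-1}$ if $\ell(g)=m$. Otherwise it lies in $F_{m-1}$.
\item The elements $y^\alpha\psi_g$, with $g$ admissible and $\ell(g)\le m$, form a basis of $F_m$. So do the elements $\psi_gy^\alpha$.
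\end{enumerate}
\end{prop}
\begin{proof}
A braid move turns a diagram of length $m$ into another diagram. By \eqref{eq:triple} and \eqref{eq:nail}, the two agree up to sign modulo $F_{m-1}$. (In the move $\rho_0\rho_1\rho_0\rho_1=\rho_1\rho_0\rho_1\rho_0$ both strands are nailed, hence black.) A repeated letter is a double nail or a bigon involving a black strand, so a diagram containing one lies in $F_{m-1}$. This proves part 1. Dots slide freely modulo shorter diagrams, so by induction on $m$ each family in part 2 spans $F_m$. For the same reason, it is enough to prove independence of the first family.

Work over $\kk[\delta]$, ignore the grading, and take $f_c=\delta$ for blue $c$. The spanning argument is unchanged. It suffices to prove independence over $\kk[\delta]$, since a basis remains a basis on setting $\delta=0$. Consider
\[
Q=\kk(\delta,z_1,\dots,z_b),\qquad A=\bigl(Q\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_b)\bigr)\rtimes S_b,
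\]
where $S_b$, with simple transpositions $\pi_k$, permutes both the $z$'s and the $\theta$'s. At each height, number the black strands from left to right. Map diagrams to $A$ by sending
\begin{itemize}
\item a dot on the $k$-th black strand to $z_k$, and a nail to $\theta_1$;
\item a crossing of the $k$-th and $(k+1)$-st black strands to $\partial_k=(z_k-z_{k+1})^{-1}(1-\pi_k)$;
\item a crossing in which the $k$-th black strand, read upward, moves to the right across $c$, to $f_c(z_k)$;
\item every other crossing to $1$.
\end{itemize}
The relations among dots and black crossings are the usual ones for divided differences. Distant commutation, dot sliding and the colored bigons are immediate. Relation \eqref{eq:triple} on $\bullet c\,\bullet$ is the identity
\[
\partial_kf_c(z_k)-f_c(z_{k+1})\partial_k=\frac{f_c(z_k)-f_c(z_{k+1})}{z_k-z_{k+1}}.
\]
On $\bullet\bullet c$ it says that $\partial_k$ commutes with $f_c(z_k)f_c(z_{k+1})$. In the remaining cases with a colored strand, the two sides have the same factors. For \eqref{eq:nail}, we have $\theta_1^2=0$ and $\theta_1\partial_1\theta_1=-u\pi_1$, where $u=\theta_1\theta_2/(z_1-z_2)$ commutes with $\pi_1$ and $\partial_1$. The relation then follows from $\pi_1\partial_1=\partial_1=-\partial_1\pi_1$. So the map is well defined.

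The algebra $A$ has a left $Q$-basis consisting of the elements $\bigl(\prod_{k\in I}\theta_k\bigr)\pi$, for $I\subseteq\{1,\dots,b\}$ and $\pi\in S_b$. These correspond to admissible $g$, by letting $\pi$ be the permutation of the black strands and $I$ the set of their top endpoints with negative sign. Denote them by $e_g$.

Expand the image of $\psi_g$ by choosing one of the two terms of each $\partial_k$. Choosing $\pi_k$ every time gives a nonzero multiple of $e_g$, because all $f_c\ne0$ and no strand is nailed twice. Any other choice erases some black crossings, and gives a multiple of some $e_{g'}$ with $\ell(g')<\ell(g)$. The images of the $\psi_g$ are therefore independent over $Q$. Hence the $y^\alpha\psi_g$ are independent over $\kk[\delta]$.
\end{proof}

\subsection{Sliding a Colored Strand}
Fix $1<i<r$. Write $s=s_i$, $\Tb=\Tb^\um$ and $\Tb'=\Tb^{s\um}$. Let $c$ and $d$ be the $i$-th and $(i+1)$-st colored strands of $\um$. For any $\wa,\wb,n$, put
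\[
X=\Sb(\wa\,\cn n d\,\wb)\in\Ddg(\Tb),\qquad X'=\gamma_{\mu_c\mu_d}\,q^{n\mu_d}\;\Sb(\wa\,d\,\cn n\,\wb)\in\Ddg(\Tb').
\]
By Lemma \ref{lem:generate}, the modules $X$ generate $\mathcal D^f$ for $\Tb$, and the modules $X'$ generate it for $\Tb'$.

Let $\sigma_J\in\Rb_s$ be the diagram with bottom $\wa\,\wu_Jd\,\wb$ and top $\wa\,d\,\wu_J\wb$ in which $d$ moves to the left across the $n+1$ strands of $\wu_J$. Its degree is $\gamma_{\mu_c\mu_d}q^{n\mu_d}$. For example, when $n=2$,
\[
\sigma_{\{2\}}\;=\;\begin{tikzpicture}[baseline=.35cm,thick,scale=.8]
\draw (0,0) node[below]{$\bullet_2$} -- (1,1.2);
\draw[purple,line width=2pt] (1,0) node[below,text=black]{$c$} -- (2,1.2);
\draw (2,0) node[below]{$\bullet_1$} -- (3,1.2);
\draw[purple,line width=2pt] (3,0) node[below,text=black]{$d$} -- (0,1.2);
\end{tikzpicture}
\]
We have
\[
\sigma_J\,\tau_{J,k}=\tau_{J,k}\,\sigma_{J\setminus k}.
\]
To see this, slide $d$ through the crossings made by $\bullet_k$; each time, the middle strand is $\bullet_k$. Since the $\sigma_J$ contain no nails, multiplication by them defines chain maps of degree zero
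\begin{align*}
\sigma_w&:\ \Rb_w\otimes_{\Tb'}X'\longrightarrow\Rb_{ws}\otimes_{\Tb}X,&z&\mapsto z\sigma_J,\\
\sigma^\vee&:\ \Hom_{\Tb}(X,\Tb)\longrightarrow\Hom_{\Tb'}(X',\Rb_s),&z&\mapsto\sigma_Jz.
\end{align*}
The first is defined for every $w$ fixing $1$ with $\ell(ws)>\ell(w)$. For the second, we use $\Hom(\Pb_\wa,M)=1_\wa M$.

\begin{lem}\label{lem:slide}
The maps $\sigma_w$ and $\sigma^\vee$ are quasi-isomorphisms.
\end{lem}
\begin{proof}
We begin with $\sigma_w$, and fix the top word $\wa'$. At the vertex $J$, our map is
\[
1_{\wa'}\Rb_w1_{\wa d\wu_J\wb}\longrightarrow1_{\wa'}\Rb_{ws}1_{\wa\wu_Jd\wb}.
\]
Name the strands by their letters at the bottom. A basis element $y^\alpha\psi_g$ is then specified by $\alpha$ and by the function $t$ that assigns to each strand its signed position at the top. The same pairs $(\alpha,t)$ occur at every vertex of both cubes. Since $\ell(ws)>\ell(w)$, the strands $d$ and $c$ do not cross in $\Rb_w$. Both have positive sign, so
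\begin{equation}\label{eq:dc}
t(d)<t(c).
\end{equation}

Give $y^\alpha\psi_g$ at the vertex $J$ the \emph{level} $\ell(g)+\sum_{k\in J}k$ in the target, and this number plus $n+1$ in the source. The diagram $\tau_{J,k}$ has length $k$, and $\sigma_J$ has length $n+1$. So the edge maps and $\sigma_w$ do not raise the level. The differential $\mathrm d_\um$ removes a nail, so it lowers the level. We obtain finite filtrations, and it suffices to show that the associated graded map is a quasi-isomorphism.

Suppose that $e,e'$ are adjacent strands at the bottom, with $e$ on the left. By Proposition \ref{prop:basis} and \eqref{eq:descent}, attaching a crossing below them acts on the associated graded by
\[
(\alpha,t)\longmapsto\begin{cases}\pm(\alpha,t)&\text{if }t(e)<t(e'),\\0&\text{otherwise.}\end{cases}
\]
Thus the associated graded map is a direct sum, over the pairs $(\alpha,t)$, of maps between two cubes of one-dimensional spaces. In the summand $(\alpha,t)$:
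\begin{itemize}
\item the edges in direction $k$, in both cubes, are bijective if $t(\bullet_k)<t(e)$ for all $e\in\{c,\bullet_1,\dots,\bullet_{k-1}\}$;
\item the map is bijective at every vertex if $t(d)<t(e)$ for all $e\in\{c,\bullet_1,\dots,\bullet_n\}$.
\end{itemize}
Among $c,\bullet_1,\dots,\bullet_n$, take the strand with the smallest value of $t$. If it is $\bullet_k$, the first condition holds. Then each cube is the cone of an isomorphism, so both are acyclic. If it is $c$, the second condition holds by \eqref{eq:dc}, and the map is an isomorphism. In both cases we have a quasi-isomorphism.

For $\sigma^\vee$, we read the same argument upside down. Fix the bottom word. At the vertex $J$ the map is $1_{\wa\wu_Jd\wb}\Tb\to1_{\wa d\wu_J\wb}\Rb_s$, and the edges go from $J\setminus k$ to $J$ by left multiplication by $\tau_{J,k}$. Use the basis $\psi_gy^\alpha$, with level $\ell(g)-\sum_{k\in J}k$ in the target and this number plus $n+1$ in the source. Name the strands at the top, and let $t$ record their signed positions at the bottom, as given by $g^{-1}$. Now $t(d)>t(c)$.

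By \eqref{eq:descent} for $g^{-1}$, attaching a crossing on top obeys the same rule as before. At the bottom of $\tau_{J,k}$ and of $\sigma_J$, the moving strand is to the right of the strands it crosses. So the two conditions above hold with $>$ in place of $<$. We conclude as before, using the strand with the largest value of $t$.
\end{proof}

In particular, the case $w=1$ gives an isomorphism in the derived category
\begin{equation}\label{eq:BX}
\sigma_1:X'\xrightarrow{\ \sim\ }\Bb_i(X).
\end{equation}

\begin{ex}
Omit $\wa$, $\wb$ and the grading shifts. For $n=0$, the lemma says that $\Bb_i$ simply exchanges $c$ and $d$ in a projective where they are adjacent. For $n=1$, the cone of $\sigma_1$ is therefore the total complex of
\[
\Pb_{d\bullet c}\longrightarrow\Pb_{dc\bullet}\oplus\Pb_{\bullet dc}\longrightarrow\Rb_s1_{c\bullet d}.
\]
Its acyclicity recovers the first of the resolutions in \cite[Section 4.2]{Gui}.
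\end{ex}

\subsection{Braid Group Action}
\begin{prop}\label{prop:compose}
If $\ell(ws)>\ell(w)$, then stacking gives a quasi-isomorphism of dg-bimodules $\Rb_w\otimes^L_{\Tb'}\Rb_s\to\Rb_{ws}$. Hence $\Bb_w\Bb_i\cong\Bb_{ws}$.
\end{prop}
\begin{proof}
Let $m:\Bb_w\Bb_i\to\Bb_{ws}$ be the natural transformation induced by stacking. The composite
\[
\Bb_w(X')\xrightarrow{\ \Bb_w(\sigma_1)\ }\Bb_w\Bb_i(X)\xrightarrow{\ m_X\ }\Bb_{ws}(X)
\]
is $\sigma_w$. By Lemma \ref{lem:slide}, both $\sigma_1$ and $\sigma_w$ are isomorphisms in the derived category. Hence so is $m_X$. The modules $X$ generate $\mathcal D^f$, so $m$ is an isomorphism on every $\Pb$. This says exactly that the bimodule map is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
By Proposition \ref{prop:compose} and induction, $\Bb_{i_1}\cdots\Bb_{i_m}\cong\Bb_w$ for every reduced expression $w=s_{i_1}\cdots s_{i_m}$. The two sides of a braid relation are reduced expressions of the same permutation.
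\end{proof}

\subsection{Inverse Braiding}
\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
The functor $\Bb_i^{-1}=\RHom_{\Tb'}(\Rb_s,-)$ is right adjoint to $\Bb_i$. Let $\eta:\mathrm{Id}\to\Bb_i^{-1}\Bb_i$ be the unit. Apply $\RHom(X,-)$ to $\eta_{\Tb}$, and use adjunction and \eqref{eq:BX}. The result is the map
\[
\Hom_{\Tb}(X,\Tb)\longrightarrow\RHom_{\Tb'}(\Bb_iX,\Rb_s)\cong\Hom_{\Tb'}(X',\Rb_s),\qquad\phi\mapsto(1\otimes\phi)\circ\sigma_1 .
\]
This is $\sigma^\vee$, which is a quasi-isomorphism by Lemma \ref{lem:slide}. Since the modules $X$ generate, $\eta_{\Tb}$ is an isomorphism.

By \eqref{eq:BX} and Lemma \ref{lem:generate}, each $\Bb_i(\Pb)$ lies in $\mathcal D^f$ and so is compact. Hence $\Bb_i^{-1}$ commutes with direct sums. The objects on which $\eta$ is invertible thus form a triangulated subcategory that is closed under sums and contains every $\Pb$. So $\eta$ is invertible, and $\Bb_i$ is fully faithful.

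The essential image of $\Bb_i$ is then a triangulated subcategory closed under sums. It contains every $X'$, so it is the whole category. Therefore $\Bb_i$ is an equivalence, and its right adjoint is its inverse.
\end{proof}

\subsection{The R-Matrix}
\begin{proof}[Proof of Theorem \ref{thm:main}, part 3]
Adding a black strand to the right of the diagrams in $\Rb_s$ gives a natural transformation $\mathcal F\Bb_i\to\Bb_i\mathcal F$. The modules $\mathcal FX$ and $\mathcal FX'$ are the cubes obtained by replacing $\wb$ with $\wb\,\bullet$. The composite
\[
\mathcal FX'\xrightarrow{\ \mathcal F(\sigma_1)\ }\mathcal F\Bb_iX\longrightarrow\Bb_i\mathcal FX
\]
is the map $\sigma_1$ for these cubes. So the transformation is an isomorphism on each $X$, and hence on every object. Taking right adjoints gives $\Bb_i^{-1}\mathcal E\cong\mathcal E\Bb_i^{-1}$. By part 2, both $\Bb_i$ and $\Bb_i^{-1}$ commute with both $\mathcal E$ and $\mathcal F$.

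The map $\check R_i$ is a module homomorphism, so it commutes with $L_\wb$. Using \eqref{eq:BX}, Lemma \ref{lem:class} and \eqref{eq:Rhw}, we find
\begin{align*}
[\Bb_iX]=[X']&=\gamma_{\mu_c\mu_d}\,q^{n\mu_d}\,L_\wb\bigl(v_\wa\otimes v_{\mu_d}\otimes F^nv_{\mu_c}\bigr)\\
&=\check R_i\,L_\wb\bigl(v_\wa\otimes F^nv_{\mu_c}\otimes v_{\mu_d}\bigr)=\check R_i[X].
\end{align*}
The modules $X$ generate $\mathcal D^f$, so $\Bb_i$ categorifies $\check R_i$. Likewise, the modules $X'$ generate and $\Bb_i^{-1}X'\cong X$, so $\Bb_i^{-1}$ categorifies $\check R_i^{-1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Kh} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000), 359--426.
\bibitem{RT} N. Reshetikhin and V. Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990), 1--26.
\bibitem{Web} B. Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. 250 (2017), no. 1191; arXiv:1309.3796.
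\bibitem{NV} G. Naisse and P. Vaz, \emph{2-Verma modules}, arXiv:1710.06293.
\bibitem{LNV} A. Lacabanne, G. Naisse and P. Vaz, \emph{Tensor product categorifications, Verma modules and the blob 2-category}, arXiv:2005.06257.
\bibitem{DN} B. Dupont and G. Naisse, \emph{Categorification of infinite-dimensional $\mathfrak{sl}_2$-modules and braid group 2-actions I: tensor products}, arXiv:2103.14760.
\bibitem{Park} S. Park, \emph{Large color $R$-matrix for knot complements and strange identities}, arXiv:2004.02087.
\bibitem{GM} S. Gukov and C. Manolescu, \emph{A two-variable series for knot complements}, Quantum Topol. 12 (2021), 1--109.
\bibitem{Gui} P. Guicardi, \emph{On diagrammatic categorification of Verma modules I: Braiding}, arXiv:2609.10941.
\bibitem{KLSY} M. Khovanov, A. Lauda, J. Sussan and Y. Yonezawa, \emph{Braid group actions from categorical symmetric Howe duality on deformed Webster algebras}, arXiv:1802.05358.
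\bibitem{LS} E. LePage and V. Shende, \emph{Aganagic's invariant is Khovanov homology}, arXiv:2505.00327.
\bibitem{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009), 309--347.
\bibitem{AEHL} A. Appel, I. Egilmez, M. Hogancamp and A. Lauda, \emph{A DG-extension of symmetric functions arising from higher representation theory}, J. Comb. Algebra 2 (2018), 169--214.
\bibitem{Lus} G. Lusztig, \emph{Introduction to Quantum Groups}, Progress in Mathematics 110, Birkh\"auser, 1993.
\bibitem{Kel} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ec. Norm. Sup. (4) 27 (1994), 63--102.
\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.
\end{thebibliography}

\end{document}
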